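\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact law for the eastbound Sagnac effect in Chern-Simons gravity with a dynamical, rolling scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kikuchi, Omoto, Yamada and Asada proposed an eastbound Sagnac interferometer as a test of Chern-Simons (CS) gravity. Their prediction is linear in the gravitational field, assumes a homogeneous sphere, and holds the CS scalar fixed. We remove these restrictions. For stationary axisymmetric solutions with a rolling scalar, we integrate four field equations once and obtain the eastbound delay, exactly in spin, compactness and coupling, as a scalar flux plus a local curvature term. For slow rotation we derive three radial equations that determine the signal in every direction and contain both the nondynamical and the dynamical CS solutions as limits. The scalar dynamics changes the prediction in two ways. First, a star has a nonoscillatory eastbound signal of first order in $1/m_{CS}$, which we give in closed form. It falls as $1/r^2$, has no nodes at small coupling, and in weak fields measures the gravitational binding energy. Second, if the scalar obeys the cosmological energy bound, the oscillatory signal near the Earth has a wavelength of at most about $150$~m for every $m_{CS}$. The allowed terrestrial signals are very small.
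\end{abstract}

\maketitle

\section{Introduction}

Chern-Simons (CS) gravity adds to general relativity (GR) a coupling between a scalar field and the Pontryagin density \cite{JP,AY}. A scalar that rolls with cosmic time violates parity, with a strength measured by an inverse mass $1/m_{CS}$. Smith, Erickcek, Caldwell and Kamionkowski (SECK) found that the gravitomagnetic field of a spinning sphere then oscillates with radius and acquires a toroidal part \cite{Smith}. Following a study of neutron interferometers \cite{OYA}, Kikuchi et al.\ calculated the resulting Sagnac effect \cite{Kikuchi}. They singled out the interferometer whose normal points east, because the Lense-Thirring (LT) effect drops out of it.

The action used in Refs.~\cite{Smith,Kikuchi} has a kinetic term for the scalar, but the scalar is frozen in the calculation. This does not solve the scalar equation, since a spinning body has a nonzero Pontryagin density. SECK noted this and left the dynamical problem open.

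Later work on rotating stars made the scalar dynamical but omitted its roll \cite{AHC,Yagi,Nakamura}. Those spacetimes are circular, as are all perturbative solutions with a stationary scalar \cite{Xie}, and so they give no eastbound signal. The closest earlier result is that of Nakashi and Kimura \cite{NK}. They kept a linear time dependence around a slowly rotating black hole at small coupling. They found a noncircular metric component, but their solution is singular at the horizon. We know of no treatment with both the roll and the scalar dynamics for a material body, or beyond slow rotation and small coupling.

The purpose of this paper is to supply one. It improves on the earlier results in three respects. First, we obtain an exact law for the eastbound delay, Eq.~(\ref{law}). Second, for slow rotation we obtain equations for all three components of the signal, exact in the coupling and in $m_{CS}$. Third, we use them to find the dependence on altitude, latitude and direction, which differs qualitatively from that of the frozen model.

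Our method extends the circularity argument of Papapetrou and Carter \cite{Papapetrou,Carter,Wald}. It uses a divergence identity of the kind familiar from Noether charges of CS terms \cite{Tachikawa,Bonora}. In Galileon theories, a linear time dependence is known to tie a mixed Einstein equation to the shift current \cite{BCH} and to break circularity \cite{VanAelst}.

Section II defines the observable and the theory. Section III derives the exact law. Section IV treats slowly rotating bodies, and Sec.~V concludes. We set $G=c=1$ and use the curvature conventions of Ref.~\cite{Wald}, with $\epsilon_{tr\theta\varphi}=+\sqrt{-g}$.

\section{Sagnac effect and CS gravity with a rolling scalar}

\subsection{Relativistic Sagnac effect}

Consider a spacetime with commuting Killing vectors $\xi=\partial_t$ and $\eta=\partial_\varphi$ and a regular axis. An interferometer that turns about the axis with constant angular velocity $\Omega_o$ follows the Killing vector $\chi=\xi+\Omega_o\eta$. Define
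\begin{equation}
N^2=-\chi\cdot\chi,\qquad W^2=(\xi\cdot\eta)^2-(\xi\cdot\xi)(\eta\cdot\eta),
\end{equation}
which we take to be positive at the instrument.

In coordinates with $\chi=\partial_T$ the metric is $-N^2(dT-{\cal A})^2+dl^2$, and light obeys $dT={\cal A}+dl/N$. For a small loop of area $S$ and unit normal $\vec N_I$, the anticlockwise beam therefore lags the clockwise one by the proper time
\begin{equation}
\Delta\tau=2N\oint{\cal A}=4S\,\vec w\cdot\vec N_I,\qquad
\vec w=\tfrac12N\,\vec\nabla\times\vec{\cal A}.
\label{sagnac}
\end{equation}
(Reference \cite{Kikuchi} uses the opposite orientation of the loop.) We denote the vertical, north and east components of $\vec w$ by $w_V$, $w_N$ and $w_E$. East is the direction orthogonal to $\chi$ in the plane of $\xi$ and $\eta$.

Let $E_{\mu\nu}=\epsilon_{\rho\sigma\mu\nu}\xi^\rho\eta^\sigma$. This is $W$ times the area form of the plane orthogonal to $\xi$ and $\eta$, and on that plane $d\chi=N^2d{\cal A}$. Hence
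\begin{equation}
w_E=\frac{{\cal T}_\chi}{2NW},\qquad {\cal T}_\chi\equiv E_{\mu\nu}\nabla^\mu\chi^\nu .
\label{wE}
\end{equation}
The spacetime is circular when the twist scalars ${\cal T}_\xi$ and ${\cal T}_\eta$ vanish. The eastbound interferometer thus measures noncircularity.

\subsection{CS modified gravity}

We use the SECK action without a potential,
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}+\frac{\alpha}{4}\vartheta\,{}^*\!RR-\frac12v_\mu v^\mu\right]+I_{\rm mat}.
\label{action}
\end{equation}
Here $v_\mu=\nabla_\mu\vartheta$, ${}^*\!R^{\mu\nu\rho\sigma}=\frac12\epsilon^{\rho\sigma\kappa\tau}R^{\mu\nu}{}_{\kappa\tau}$ and ${}^*\!RR={}^*\!R^{\mu\nu\rho\sigma}R_{\nu\mu\rho\sigma}$. The coupling $\alpha$ is $\ell/3$ in Ref.~\cite{Smith} and $\ell_{\rm cs}^2$ in Ref.~\cite{AHC}. The field equations are
\begin{align}
R_{\mu\nu}+16\pi\alpha C_{\mu\nu}&=8\pi\left(v_\mu v_\nu+T_{\mu\nu}-\tfrac12g_{\mu\nu}T\right),
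\label{einstein}\\
\nabla_\mu v^\mu&=-\frac{\alpha}{4}\,{}^*\!RR,
\label{scalar}
\end{align}
with the traceless tensor
\begin{equation}
C^{\mu\nu}=\nabla_\sigma S^{\sigma(\mu\nu)},\qquad
S^{\sigma\mu\nu}={}^*\!R^{\sigma\mu\nu\tau}v_\tau .
\end{equation}

We take
\begin{equation}
\vartheta=qt+\psi,\qquad m_{CS}^{-1}\equiv8\pi\alpha q,
\end{equation}
where $q$ is constant and $\psi$ is stationary and axisymmetric. Thus $\xi\cdot v=q$ and $\eta\cdot v=0$. The sign of $m_{CS}$ is chosen to agree with the SECK solution.

We assume that $T^\mu{}_\nu\xi^\nu$ and $T^\mu{}_\nu\eta^\nu$ lie in the plane of $\xi$ and $\eta$. This holds in vacuum and for any perfect fluid that moves on circles about the axis. As in Ref.~\cite{Smith}, the body is at rest relative to the rolling background. The energy density $q^2/2$ curves space on the scale $1/|q|$, so ``large $r$'' below always means $r\ll1/|q|$.

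\section{Eastbound Sagnac effect in the full theory}

\subsection{First integrals of the field equations}

No approximation is made in this subsection. Let $\chi$ be any constant combination of $\xi$ and $\eta$.

The Bianchi identity and the symmetry of $\nabla_\sigma v_\tau$ give $\nabla_\sigma S^{\mu\nu\sigma}=0$. Therefore $2C^{\mu\nu}=\nabla_\sigma B^{\sigma\mu\nu}$, where
\begin{equation}
B^{\sigma\mu\nu}=S^{\sigma\mu\nu}+S^{\sigma\nu\mu}-S^{\mu\nu\sigma}
\end{equation}
is antisymmetric in $\sigma\mu$. The sum of its first and last terms is symmetric in $\sigma\nu$, so Killing's equation gives
\begin{equation}
2C^{\mu\nu}\chi_\nu=\nabla_\sigma\left(B^{\sigma\mu\nu}\chi_\nu\right)-S^{\sigma\nu\mu}\nabla_\sigma\chi_\nu .
\end{equation}
We also have $R^{\mu\nu}\chi_\nu=-\nabla_\sigma\nabla^\sigma\chi^\mu$. Contracting Eq.~(\ref{einstein}) with $\chi$ and $E$ removes the matter terms and leaves
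\begin{equation}
E_{\lambda\mu}\nabla_\sigma\left(-\nabla^\sigma\chi^\mu+8\pi\alpha B^{\sigma\mu\nu}\chi_\nu\right)
=8\pi E_{\lambda\mu}\left[(\chi\cdot v)v^\mu+\alpha S^{\sigma\nu\mu}\nabla_\sigma\chi_\nu\right].
\label{mixed}
\end{equation}
For $\chi=\xi$ and $\chi=\eta$, these are the four mixed components of Eq.~(\ref{einstein}).

The left side is a gradient. Indeed, in coordinates $(t,x^1,x^2,\varphi)$ the only independent component of $E$ is $E_{12}=\sqrt{-g}$. Any stationary axisymmetric bivector $X$ therefore satisfies
\begin{equation}
E_{\lambda\mu}\nabla_\sigma X^{\sigma\mu}=\partial_\lambda\left(\tfrac12E_{\sigma\mu}X^{\sigma\mu}\right).
\end{equation}

On the right side, the product of the two Levi-Civita tensors gives
\begin{equation}
E_{\lambda\mu}S^{\sigma\nu\mu}=qR^{\sigma\nu}{}_{\rho\lambda}\eta^\rho+v_\lambda R^{\sigma\nu}{}_{\rho\kappa}\xi^\rho\eta^\kappa .
\label{ES}
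\end{equation}
Every Killing vector obeys $\nabla_\lambda\nabla_\sigma\eta_\nu=R_{\sigma\nu\rho\lambda}\eta^\rho$. The contraction of $R^{\sigma\nu}{}_{\rho\kappa}\xi^\rho\eta^\kappa$ with $\nabla_\sigma\eta_\nu$ is thus proportional to $\xi\cdot\partial|\nabla\eta|^2=0$, where $|\nabla\eta|^2=\nabla^\sigma\eta^\nu\nabla_\sigma\eta_\nu$. Its contraction with $\nabla_\sigma\xi_\nu$ vanishes in the same way. Equation (\ref{mixed}) becomes
\begin{equation}
\partial_\lambda\left({\cal T}_\chi-16\pi\alpha b_\chi\right)
=-16\pi\left[(\chi\cdot v)E_{\lambda\mu}v^\mu+\alpha q\,\nabla^\sigma\chi^\nu\nabla_\lambda\nabla_\sigma\eta_\nu\right],
\label{grad}
\end{equation}
with $b_\chi=\frac12E_{\sigma\mu}B^{\sigma\mu\nu}\chi_\nu$.

To evaluate $b_\chi$, write it as $\frac12E_{\sigma\mu}S^{\sigma\mu\nu}\chi_\nu+E_{\sigma\mu}S^{\sigma\nu\mu}\chi_\nu$. By Eq.~(\ref{ES}), the second term is $-q\,{\rm Ric}(\eta,\chi)-R(\xi,\eta,\chi,v)$. The first is the double dual of the Riemann tensor evaluated on $(\xi,\eta,\chi,v)$. We insert
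\begin{equation}
{}^*\!R^*_{\mu\nu\rho\sigma}=-R_{\mu\nu\rho\sigma}+2g_{\mu[\rho}R_{\sigma]\nu}-2g_{\nu[\rho}R_{\sigma]\mu}-R\,g_{\mu[\rho}g_{\sigma]\nu}
\end{equation}
and find
\begin{align}
b_\chi={}&-2R(\xi,\eta,\chi,v)+(\xi\cdot\chi)\,{\rm Ric}(\eta,v)-(\eta\cdot\chi)\,{\rm Ric}(\xi,v)\notag\\
&-2q\,{\rm Ric}(\eta,\chi)+\tfrac12qR\,\eta\cdot\chi .
\label{b}
\end{align}

For $\chi=\eta$, the right side of Eq.~(\ref{grad}) is $-8\pi\alpha q\,\partial_\lambda|\nabla\eta|^2$. For $\chi=\xi$, it is $-16\pi qF_\lambda$, where
\begin{equation}
F_\lambda=E_{\lambda\mu}v^\mu+\alpha\,\nabla^\sigma\xi^\nu R_{\sigma\nu\rho\lambda}\eta^\rho .
\label{F}
\end{equation}
This one-form is closed. Write $R_{\mu\nu}\!\cdot\!R_{\rho\kappa}$ for $R^{\sigma\tau}{}_{\mu\nu}R_{\sigma\tau\rho\kappa}$. The Killing and Ricci identities give
\begin{align}
\partial_1F_2-\partial_2F_1
&=-\sqrt{-g}\,\nabla_\mu v^\mu+\alpha\left(R_{t1}\!\cdot\!R_{\varphi2}-R_{t2}\!\cdot\!R_{\varphi1}-R_{t\varphi}\!\cdot\!R_{12}\right)\notag\\
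&=-\sqrt{-g}\left(\nabla_\mu v^\mu+\frac{\alpha}{4}\,{}^*\!RR\right),
\label{closed}
\end{align}
which vanishes by Eq.~(\ref{scalar}). On a simply connected meridional region that meets the axis in a connected segment, we can thus write $F_\lambda=\partial_\lambda F$ with $F=0$ on the axis. Up to a constant factor, $F$ is the flux of the conserved shift current through a polar cap.

On the axis ${\cal T}_\chi=b_\chi=0$ and $|\nabla\eta|^2=2$. This fixes the integration constants:
\begin{equation}
{\cal T}_\xi=16\pi(\alpha b_\xi-qF),\qquad
{\cal T}_\eta=16\pi\alpha b_\eta-8\pi\alpha q\left(|\nabla\eta|^2-2\right).
\label{integrals}
\end{equation}
Substitution into Eq.~(\ref{wE}) gives our main result,
\begin{equation}
w_E=\frac{8\pi}{NW}\left[\alpha b_\chi-qF-\frac{\alpha q\Omega_o}{2}\left(|\nabla\eta|^2-2\right)\right].
\label{law}
\end{equation}

Equation (\ref{law}) holds for any spin, compactness, axisymmetric shape and coupling. It is a first integral, so its right side still depends on the solution. We make it explicit below. For constant $\vartheta$ it reduces to $w_E=0$, the Papapetrou-Carter theorem. The eastbound cancellation noted in Ref.~\cite{Kikuchi} is therefore exact in GR, including the rotation of the laboratory.

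As a check, take the Schwarzschild metric with $\vartheta=qt$, for which $C_{\mu\nu}=0$. Then $|\nabla\eta|^2-2=-4M\sin^2\theta/r$ and $b_\eta=-2qM\sin^2\theta/r$. These cancel in ${\cal T}_\eta$, as they must.

\subsection{Leading order for arbitrary rotation}

Start from any smooth rotating star in GR with a circular metric. Let $\psi=O(\alpha)$ be the decaying solution of Eq.~(\ref{scalar}) on that background. The sources of order $\alpha q$ in Eq.~(\ref{einstein}) are odd under $(t,\varphi)\to(-t,-\varphi)$. They therefore have only mixed components, and Eq.~(\ref{integrals}) solves all the field equations at this order.

To recover the metric, put $y^A=(t,\varphi)$ and write
\begin{equation}
ds^2=\gamma_{AB}(dy^A+A^A)(dy^B+A^B)+g_{ab}dx^adx^b .
\end{equation}
The twist scalar of $\partial_A$ is $W\gamma_{AB}(dA^B)_{\hat1\hat2}$, so the one-forms $A^B$ follow by quadrature. Since the sources are smooth, ${\cal T}_\xi$ and ${\cal T}_\eta$ vanish as the second and fourth powers of the distance from the axis, and $A^B$ is regular there. The fields $\gamma_{AB}$ and $g_{ab}$ are unchanged, and hence so are $w_V$ and $w_N$.

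Outside the star the background is Ricci flat, and in $b_\chi$ we may set $v=q\nabla t=q[(\xi\cdot\eta)\eta-(\eta\cdot\eta)\xi]/W^2$. Thus
\begin{equation}
w_E=-\frac{1}{m_{CS}NW}\left[\frac{F}{\alpha}+\frac{\Omega_o}{2}\left(|\nabla\eta|^2-2\right)+\frac{2\,\chi\cdot\eta}{W^2}R(\xi,\eta,\xi,\eta)\right].
\label{anyspin}
\end{equation}
The right side requires only the GR metric and $\psi$.

The scalar has no monopole, because $F$ vanishes on both halves of the axis. Write $\psi\simeq\alpha\mu\cos\theta/r^2$ at large $r$. Then $F\simeq\alpha\mu\sin^2\theta/r$, and a distant nonrotating interferometer measures
\begin{equation}
w_E\simeq-\frac{\mu\sin\theta}{m_{CS}\,r^2}.
\label{far}
\end{equation}
This falls one power of $r$ more slowly than the LT field. Its source is the energy flux $-q\vec\nabla\psi$, which is absent if the scalar is either frozen or stationary.

\section{Slowly rotating bodies}

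\subsection{Radial equations}

Consider a fluid sphere of density $\rho$ and pressure $p$, rotating rigidly with angular velocity $\Omega$. We work to first order in $\Omega$ and $\Omega_o$, and to all orders in $\alpha$ and $q$.

The map $(t,\vartheta)\to(-t,-\vartheta)$ preserves the action and the background $\vartheta=qt$, but reverses $\Omega$. The first-order perturbations are therefore the dipolar parts of $g_{ti}$ and $\psi$. Removing $g_{t\theta}$ by a shift of $t$, we have $\psi=\psi_1(r)\cos\theta$ and
\begin{equation}
ds^2=-e^{2\nu}(dt+a\cos\theta\,dr)^2+e^{2\lambda}dr^2+r^2d\theta^2+r^2\sin^2\theta\,(d\varphi-\omega\,dt)^2 ,
\end{equation}
where $\nu,\lambda,a,\omega$ depend on $r$. Since $C_{\mu\nu}$ vanishes in spherical symmetry, $\nu$ and $\lambda$ obey the Einstein equations, with the rolling scalar as an extra stiff fluid. We define
\begin{equation}
j=e^{-\nu-\lambda},\quad {\cal M}=\frac r2(1-e^{-2\lambda}),\quad
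\delta=\frac{{\cal M}}{r^3}-\frac{4\pi}{3}\Big(\rho+\frac{q^2}{2}e^{-2\nu}\Big),\quad \Pi=\psi_1'-qa .
\end{equation}
Equation (\ref{sagnac}) gives
\begin{gather}
w_V=e^{-\nu}(\Omega_o-\omega)\cos\theta,\qquad
w_N=\frac{e^{\nu-\lambda}}{2r}\left[r^2e^{-2\nu}(\Omega_o-\omega)\right]'\sin\theta,\notag\\
w_E=\sigma\sin\theta,\qquad \sigma\equiv-\frac{e^{\nu-\lambda}a}{2r}.
\label{components}
\end{gather}

We now evaluate Eq.~(\ref{integrals}). Both $b_\xi$ and the curvature term in Eq.~(\ref{F}) are odd under $\varphi\to-\varphi$. At first order they can therefore be computed with $a=\psi_1=0$. Use the frame $e^{\hat0}=e^\nu dt$, $e^{\hat1}=e^\lambda dr$, $e^{\hat2}=r\,d\theta$, $e^{\hat3}=r\sin\theta\,(d\varphi-\omega\,dt)$. The Gauss and Codazzi equations give
\begin{equation}
R_{\hat2\hat3\hat2\hat3}=\frac{2{\cal M}}{r^3},\qquad
R_{\hat0\hat1\hat2\hat3}=-j\omega'\cos\theta,\qquad
R_{\hat0\hat3}=\frac{e^{-\lambda}\sin\theta}{2r^3}(jr^4\omega')' .
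\end{equation}
Furthermore,
\begin{gather*}
\xi=e^\nu e_{\hat0}-\omega r\sin\theta\,e_{\hat3},\qquad \nabla t=-e^{-\nu}e_{\hat0},\\
(d\xi)_{\hat1\hat0}=-2\nu'e^{\nu-\lambda},\qquad (d\xi)_{\hat2\hat3}=-2\omega\cos\theta .
\end{gather*}

In Eq.~(\ref{b}), the coefficient of $q\omega r^2\sin^2\theta$ is $2R_{\hat0\hat3\hat0\hat3}-R_{\hat0\hat0}+2R_{\hat3\hat3}-R/2$. On a spherical background this equals $R_{\hat2\hat3\hat2\hat3}$. We obtain
\begin{align}
b_\xi&=q\left(\frac{2{\cal M}\omega}{r}\sin^2\theta-e^\nu r\sin\theta\,R_{\hat0\hat3}\right),\\
\partial_\theta F&=\sin\theta\cos\theta\left[-e^{\nu-\lambda}r^2\Pi+\alpha\left(\frac{4{\cal M}\omega}{r}-2r^2\nu'e^{-2\lambda}\omega'\right)\right].
\end{align}
The undifferentiated $\omega$ cancels in ${\cal T}_\xi=2e^{2\nu}r\sigma\sin^2\theta$, leaving
\begin{equation}
\sigma=4\pi q\,jr\,\Pi-\frac{e^{\nu-\lambda}}{2m_{CS}r^3}\left(e^{-2\nu}jr^4\omega'\right)' .
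\label{A}
\end{equation}

The other two equations follow from the quadratic action. After integration over angles it is $\int L\,dr\,dt$, with
\begin{align}
12L={}&jr^4\omega'^2+16\pi(\rho+p)e^{\lambda-\nu}r^4(\Omega-\omega)^2-192\pi\alpha\,\delta\,r^2\omega'\psi_1\notag\\
&+e^{3\nu-\lambda}a^2-8\pi\left(e^{\nu-\lambda}r^2\Pi^2+2e^{\nu+\lambda}\psi_1^2\right)\notag\\
&-\frac{2e^{3\nu-\lambda}a}{m_{CS}r^2}\left(e^{-2\nu}jr^4\omega'\right)' .
\label{L}
\end{align}
The $\omega'^2$ and $a^2$ terms are the Kaluza-Klein reduction of the Einstein-Hilbert term. The terms with $\rho+p$ and with $8\pi$ come from the fluid and scalar actions. The $\omega'\psi_1$ term follows from ${}^*\!RR=-48j\delta\,\omega'\cos\theta$ \cite{AHC}.

By parity, the remaining CS term $qt\,{}^*\!RR$ can only couple the polar field $a$ to the axial field $\omega$. Such a bilinear term is fixed, up to a total derivative, by its variation with respect to $a$. That variation must return Eq.~(\ref{A}), which gives the last line of Eq.~(\ref{L}).

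Varying $\psi_1$ and $\omega$, and integrating the second equation from the center, we find
\begin{gather}
\left(e^{\nu-\lambda}r^2\Pi\right)'-2e^{\nu+\lambda}\psi_1=12\alpha\,\delta\,r^2\omega',
\label{B}\\
jr^4\left[\omega'-\frac{2e^{-2\nu}}{m_{CS}}\left(\frac{e^{2\nu}\sigma}{r}\right)'\right]=96\pi\alpha\,\delta\,r^2\psi_1-6J(r),
\label{C}
\end{gather}
where
\begin{equation}
J(r)=\frac{8\pi}{3}\int_0^r(\rho+p)e^{\lambda-\nu}s^4(\Omega-\omega)\,ds .
\end{equation}
Equations (\ref{A}), (\ref{B}) and (\ref{C}) form a closed system for the three components in Eq.~(\ref{components}). Below, $R$ and $M$ denote the radius and mass of the body, and $J=J(R)$.

\subsection{Two known limits}

For $q=0$ we get $\sigma=0$, and Eqs.~(\ref{B}) and (\ref{C}) are the equations of Ali-Ha\"{\i}moud and Chen \cite{AHC}.

Alternatively, set $\psi_1=0$, discard Eq.~(\ref{B}), and linearize about flat space, dropping $q^2$. Then $\omega=\omega_{GR}+2\sigma/(m_{CS}r)$ and
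\begin{equation}
\sigma''+\frac2r\sigma'-\frac{2}{r^2}\sigma+m_{CS}^2\sigma=8\pi m_{CS}\,\rho\,\Omega r .
\end{equation}
With the SECK choice of Green function, the exterior solution is
\begin{equation}
\sigma=8\pi m_{CS}^2\Omega\,y_1(m_{CS}r)\int_0^R\rho(s)s^3j_1(m_{CS}s)\,ds ,
\label{frozen}
\end{equation}
where $j_n$ and $y_n$ are spherical Bessel functions. A homogeneous sphere gives $\sigma=6M\Omega m_{CS}\,j_2(m_{CS}R)\,y_1(m_{CS}r)$. This is the eastbound term of Ref.~\cite{Kikuchi}.

The integral in Eq.~(\ref{frozen}) is proportional to a derivative of the Fourier transform of $\rho$. For a smooth body it falls faster than any power of $1/m_{CS}$. The frozen model then predicts no exterior signal at any finite order in $1/m_{CS}$.

\subsection{Nonoscillatory signal}

The full theory does have a signal at first order. At order $\alpha q$, put $\psi_1=\alpha u$ and $f=1-2M/r$, and use the GR values of $\nu$, $\lambda$ and $\omega$. Outside the star $\omega'=-6J/r^4$, so Eqs.~(\ref{B}) and (\ref{A}) read
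\begin{equation}
(fr^2u')'-2u=-\frac{72MJ}{r^5},\qquad
\sigma=\frac{1}{2m_{CS}}\left(ru'-\frac{12MJ}{fr^5}\right).
\label{ext}
\end{equation}
The decaying solution for the scalar is \cite{AHC}
\begin{gather}
u=\frac{5J}{8M^2r^2}\left(1+\frac{2M}{r}+\frac{18M^2}{5r^2}\right)+\left(\mu-\frac{5J}{8M^2}\right)Q,\\
Q=-\frac{3}{M^2}\left(1+\frac{r-M}{2M}\ln f\right)=3\sum_{n\ge2}\frac{2^{n-1}(n-1)}{n(n+1)}\frac{M^{n-2}}{r^n}.
\label{Q}
\end{gather}
To fix $\mu$, let $u_0$ be the homogeneous solution of Eq.~(\ref{B}) that is regular at the center, with $u_0/r\to1$ at infinity. Green's identity gives
\begin{equation}
\mu=-4\int_0^\infty u_0\,\delta\,r^2\omega'\,dr .
\label{mu}
\end{equation}
The altitudinal dependence, for any compactness, is then
\begin{equation}
\sigma=-\frac{1}{m_{CS}}\left[\frac{5J}{8M^2fr^2}\left(1+\frac Mr+\frac{6M^2}{5r^2}-\frac{24M^3}{5r^3}\right)-\left(\mu-\frac{5J}{8M^2}\right)\frac{rQ'}{2}\right].
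\label{sigma}
\end{equation}

Setting $\mu=5J/(8M^2)$, the black hole value, provides an independent check. In that case $g_{tr}=2r\sigma\cos\theta$ has the radial profile and magnitude of Eq.~(51) of Ref.~\cite{NK}. For a star the second term is essential. In weak fields it cancels the first three orders in $M/r$ of the first term.

Unlike Eq.~(\ref{frozen}), the signal (\ref{sigma}) has no nodes. To show this, take $\Omega>0$ and let $\rho$ be nonincreasing. Then $\delta\ge0$, and $\omega'<0$ for $r>0$ \cite{Hartle}. The source in Eq.~(\ref{B}) is nonpositive and not identically zero, so the maximum principle gives $u>0$.

By Eq.~(\ref{Q}), $r^2Q$ is positive and decreasing. Hence $Q'/Q\le-2/r$, and Eq.~(\ref{ext}) implies
\begin{equation}
fr^2(Qu'-Q'u)=72MJ\int_r^\infty\frac{Q(s)}{s^5}\,ds\le\frac{12MJ}{r^4}Q(r).
\end{equation}
These two inequalities give
\begin{equation}
m_{CS}\,\sigma\le-u<0
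\end{equation}
at every altitude.

In weak fields $u_0=r$, $\delta=-(r/3)({\cal M}/r^3)'$ and $(r^4\omega')'=-16\pi\rho\Omega r^4$. One integration by parts in Eq.~(\ref{mu}) gives
\begin{equation}
\mu=\frac{16}{3}\Omega E_b,\qquad E_b=\int\frac{{\cal M}\,d{\cal M}}{r},
\end{equation}
where $E_b$ is the Newtonian binding energy. For a homogeneous sphere this agrees with the dipole of Ref.~\cite{Nakamura}.

Let the normal of the interferometer have zenith angle $z$ and azimuth $\beta$, measured from north toward east, at latitude $\phi=\pi/2-\theta$. Expanding Eq.~(\ref{sigma}), we obtain the entire delay of order $\alpha q$ for an arbitrary density profile:
\begin{equation}
(\Delta\tau)_{CS}=-\frac{16S}{m_{CS}}\left(\frac{4\Omega E_b}{3r^2}-\frac{MJ}{r^5}\right)\cos\phi\,\sin z\,\sin\beta .
\label{weak}
\end{equation}
Its magnitude is greatest for an equatorial, exactly eastbound interferometer. It is of second order in $G$, which is why the linearized calculation misses it.

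The expansion in $\alpha$ is not needed at first order in $q$. In that case Eq.~(\ref{A}) can be evaluated on the finite-coupling solution of Ref.~\cite{AHC}. For a weakly gravitating homogeneous sphere, that solution has
\begin{equation}
r^4\omega'=-6J\,\frac{\cosh(\zeta-x)}{\cosh\zeta},\qquad
x=\frac{\zeta R^3}{r^3},\qquad \zeta^2=\frac{128\pi\alpha^2M^2}{R^6}.
\end{equation}
The derivative of $r^4\omega'$ then adds the term
\begin{equation}
\Delta\sigma=\frac{9J}{m_{CS}r^4}\,\frac{x\sinh(\zeta-x)}{\cosh\zeta}.
\label{finite}
\end{equation}
For small $\zeta$ its size relative to Eq.~(\ref{weak}) is of order $\zeta^2R/M$. Equation (\ref{weak}) and the sign statement thus apply for $\zeta^2\ll M/R$.

\subsection{Oscillatory signal}

We return to Eqs.~(\ref{A})--(\ref{C}) without expanding in $1/m_{CS}$. Outside a weakly gravitating body, define
\begin{equation}
Y=r^2\omega',\qquad Z=\sqrt{8\pi}\,r\psi_1,\qquad
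K=\frac{24\sqrt{2\pi}\,\alpha M}{r^4},\qquad \varepsilon=\sqrt{8\pi}\,qr .
\end{equation}
We neglect $M/r$ and $\varepsilon^2$ compared with one. For homogeneous solutions with radial wavenumber $k\gg1/r$, the leading WKB equations are
\begin{equation}
a=\frac{Y'}{m_{CS}}-\varepsilon Z',\qquad Z''-\varepsilon a'=KY,\qquad Y+\frac{a'}{m_{CS}}=KZ .
\end{equation}
Their determinant vanishes when $k^2(k^2/m_{CS}^2-1)=(K-\varepsilon k^2/m_{CS})^2$. Up to relative corrections of order $\varepsilon$, the oscillatory root is
\begin{equation}
k^2=\frac{m_{CS}^2}{2}\left(1+\sqrt{1+\frac{4K^2}{m_{CS}^2}}\right)\ge|m_{CS}K|=3\sqrt{\frac2\pi}\,\frac{M}{|q|r^4}.
\label{k}
\end{equation}
The other root is negative and describes the screening found in Ref.~\cite{AHC}.

The SECK wavenumber $k=|m_{CS}|$ is recovered only for $|K|\ll|m_{CS}|$. The lower bound in Eq.~(\ref{k}) does not depend on $\alpha$. Suppose, as in Ref.~\cite{Smith}, that the scalar energy density does not exceed the cosmological one, so that $q^2/2\le3H_0^2/(8\pi)$. Then $\varepsilon$ is negligible, and
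\begin{equation}
k^2\ge|m_{CS}K|\ge\frac{2\sqrt6\,M}{H_0r^4}.
\label{kbound}
\end{equation}
This statement concerns the wavelength only, so it does not depend on the boundary condition that fixes the amplitude.

\subsection{Orders of magnitude for the Earth}

We take $M=4.44$~mm, $R=6371$~km and $H_0=70~{\rm km\,s^{-1}Mpc^{-1}}$. Equation (\ref{kbound}) gives $2\pi/k\lesssim150$~m on the ground and $2\pi/k\lesssim170$~m at an altitude of $400$~km. Since $kr\gtrsim10^5$, the WKB approximation is accurate.

Reference \cite{Kikuchi} considered $|m_{CS}|^{-1}=10$--$1000$~km, for which the frozen model gives wavelengths of $60$--$6000$~km. Such slow modulations with altitude do not occur for the action (\ref{action}) under the cosmological bound.

The reason is the size of $\zeta=R|K(R)|/3$. Freezing the scalar in Eq.~(\ref{C}) requires $\zeta\ll1$, whereas Eq.~(\ref{kbound}) gives
\begin{equation}
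\zeta\gtrsim3.7\times10^3\,\frac{|m_{CS}|^{-1}}{1~{\rm m}} .
\end{equation}
This exceeds $10^7$ throughout the range above. Frame-dragging measurements require roughly $\zeta\lesssim1$ \cite{AHC,Nakamura}. Combining the two conditions gives $|m_{CS}|^{-1}\lesssim0.3$~mm. This is a consistency estimate rather than a new fit to data. It shows that an expansion in $1/(m_{CS}R)$ is appropriate in the allowed region.

For a homogeneous Earth at small coupling, the surface value is
\begin{equation}
|w_E|=\frac{8M^2\Omega\cos\phi}{5|m_{CS}|R^3}\simeq9\times10^{-30}\,\frac{|m_{CS}|^{-1}}{1~{\rm m}}\,\cos\phi\ \ {\rm rad\,s^{-1}} .
\end{equation}
The LT rate is $J/R^3\simeq2\times10^{-14}~{\rm rad\,s^{-1}}$. Even for $\zeta\sim1$, Eq.~(\ref{finite}) stays below $10^{-10}$ of this rate. The oscillatory term (\ref{frozen}) of a sharp-edged sphere has relative amplitude $15/(|m_{CS}|R)\lesssim10^{-9}$. These values are far below the reach of ring lasers designed to detect the LT effect \cite{Bosi}.

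\section{Conclusion}

We have derived an exact law for the eastbound Sagnac delay in CS gravity with a dynamical, rolling scalar. The earlier eastbound formula is its linearized, frozen-scalar limit. For slow rotation, Eqs.~(\ref{A})--(\ref{C}) govern every direction of the interferometer at arbitrary coupling.

The scalar dynamics produces a long-range signal of first order in $1/m_{CS}$. It is given by Eq.~(\ref{anyspin}) for any spin and by Eq.~(\ref{sigma}) for a slowly rotating star. The scalar dynamics also shortens the oscillation with altitude to at most about $150$~m near the Earth. Our results thus confirm that the eastbound direction isolates parity violation, but they indicate that a terrestrial detection is out of reach in this theory.

We have assumed stationarity, axisymmetry and a negligible scalar potential, and have not studied stability. The oscillatory branch has $k\ge|m_{CS}|$, where CS gravity has a ghost \cite{Dyda}, so it depends on treating the action as exact. The long-range signal is perturbative and does not rely on that branch.

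\end{document}
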